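\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\proof}{\noindent{\bf Proof:} }
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Classification\medskip\\
of Hyperbolic Manifolds\medskip\\
with Automorphism Group of Dimension $n^2$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\sl
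We give a short proof of Isaev's classification of $n$-dimensional
Kobayashi-hyperbolic manifolds whose automorphism group has dimension $n^2$.
A non-homogeneous manifold of this kind is recovered from a single complex
curve in it, without $CR$-geometry and without gluing of orbits.
\end{quotation}

\section{Introduction}

Let $M$ be a connected complex manifold of dimension $n$, and let $\Aut(M)$ be
its group of biholomorphisms, with the compact-open topology. When $M$ is
Kobayashi-hyperbolic, $\Aut(M)$ is a real Lie group \cite{Ko}, \cite{Ka}, and
one may ask how far the number $d(M):=\dim\Aut(M)$ determines $M$. The largest
value, $n^2+2n$, belongs to the unit ball $B^n$ alone. Kaup \cite{Ka} showed
that $d(M)>n^2$ forces $M$ to be homogeneous, and Isaev and Krantz \cite{IKra}
found all manifolds in this range.

Non-homogeneous manifolds first appear at $d(M)=n^2$. This value was treated
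for Reinhardt domains by Gifford, Isaev and Krantz \cite{GIK}, for simply
connected complete hyperbolic manifolds by Kim and Verdiani \cite{KV}, and in
general by Isaev \cite{I1}. Our purpose is to reprove Isaev's theorem. We write
points of $\CC^n$ as $(z,w)\in\CC^{n-1}\times\CC$, denote the unit disc by
$\Delta$, and let $\ZZ_m$ act on $\CC^n$ by scalar multiplication.

\begin{theorem}\label{main}\sl
Every connected hyperbolic manifold $M$ with $\dim M=n\ge2$ and $d(M)=n^2$ is
biholomorphic to a member of the following list, and no two members of the list
are biholomorphic.
\begin{itemize}
\item[(i)] $S_r/\ZZ_m$, where $S_r:=\{\zeta\in\CC^n: r<|\zeta|<1\}$,
$0\le r<1$, $m\in\NN$;
\item[(ii)] $E_\alpha:=\{|z|^2+|w|^\alpha<1\}$, where $\alpha>0$, $\alpha\ne2$;
\item[(iii)] ${\cal E}_\theta:=\{|z|<1,\ |w|<(1-|z|^2)^\theta\}$, where
$\theta<0$;
\item[(iv)] ${\cal E}_{r,\theta}:=\{|z|<1,\
r(1-|z|^2)^\theta<|w|<(1-|z|^2)^\theta\}$,\\
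where $\theta\ge0$, $0\le r<1$, or $\theta<0$, $r=0$;
\item[(v)] $D_{r,\theta}:=\{re^{\theta|z|^2}<|w|<e^{\theta|z|^2}\}$,\\
where $\theta=1$, $0<r<1$, or $\theta=-1$, $r=0$;
\item[(vi)] $\Omega_{r,\theta}:=\{|z|<1,\
r(1-|z|^2)^\theta<e^{\Re w}<(1-|z|^2)^\theta\}$,\\
where $\theta=1$, $0\le r<1$, or $\theta=-1$, $r=0$;
\item[(vii)] ${\mathfrak S}:=\{-1+|z|^2<\Re w<|z|^2\}$;
\item[(viii)] $\Delta^3$, for $n=3$;
\item[(ix)] $B^2\times B^2$, for $n=4$.
\end{itemize}
\end{theorem}

The proof in \cite{I1}, also presented in \cite{I2}, is the only one known to
us. Most of it concerns non-homogeneous $M$. The real hypersurface orbits are
shown to be spherical or Levi-flat. The former are classified using the work of
Burns and Shnider \cite{BS}, and the latter by studying their foliations. The
orbits are then glued together one model at a time, and the complex hypersurface
orbits are attached at the end. The argument also draws on classification
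results from \cite{GK}, \cite{IKru} and \cite{Kru}.

We use none of these steps or results. The isotropy group of a suitable point
contains $U_{n-1}$, and the fixed set of this subgroup contains a complex curve
$C$ that meets every orbit. A power series computation determines the Lie
algebra of $\Aut(M)$ up to two real constants. Its center acts on $C$, so $C$ is
a strip, a half-plane, an annulus, a punctured disc or a disc. The single
formula $g\cdot(0,w)\mapsto g\cdot w$, where $w\in C$, then maps an explicit
model onto $M$. Spherical, Levi-flat and complex hypersurface orbits are all
covered by this formula.

Several ingredients have precedents. Proposition \ref{orbit} is contained in
\cite{Ka} and \cite{I1}, where it is proved differently. Curves defined by
isotropy groups occur in \cite{I1} when the complex orbits are attached. The use
of a normal geodesic is standard for actions of cohomogeneity one \cite{AA}, and
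so are bundle models over Hermitian symmetric spaces (see \cite{BB}, \cite{AP}).
The Lie algebras of Section \ref{algebra} are familiar from Tanno's work on
almost contact manifolds \cite{T}. In the homogeneous case we rely, as \cite{I1}
does, on the general theory of Siegel domains. There our argument is a shortened
form of those in \cite{IKra}, \cite{I1} and \cite{I3}.

Section \ref{orbits} constructs the curve $C$, and Section \ref{algebra}
determines the Lie algebra. Sections \ref{nonhom} and \ref{hom} produce
(i)--(vii) and (viii)--(ix), respectively. In Section \ref{noneq} we check that
every listed manifold is hyperbolic with $d(M)=n^2$, and that the list has no
repetitions.

\section{Dimensions of Orbits and the Fixed Curve}\label{orbits}

Let $M$ be connected and hyperbolic, and let $G$ be the identity component of
$\Aut(M)$. We regard its Lie algebra $\fg$ as the real Lie algebra of complete
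holomorphic vector fields on $M$, and call $M$ homogeneous if $G$ is transitive.
The following general facts will be used freely.

\begin{itemize}
\item Hyperbolicity passes to complex submanifolds, and in both directions along
unbranched coverings. Holomorphic maps from $\CC^k$ or $\CP^k$ to $M$ are
constant \cite{Ko}.
\item The action of $G$ is proper, so the orbits are closed submanifolds and the
isotropy groups are compact. A compact group of automorphisms fixing a point acts
faithfully by unitary matrices in suitable holomorphic coordinates centered at
that point (Bochner linearization; see \cite{Ka}).
\item A proper smooth action preserves a complete Riemannian metric \cite{Kan}.
\item A homomorphism of $\fg$ into the holomorphic vector fields on a manifold,
with complete fields as values, integrates to an action of the universal cover
$\tilde G$ of $G$ by biholomorphisms \cite{P}.
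\end{itemize}

\begin{proposition}\label{orbit}\sl
If $M$ is not homogeneous, then $d(M)\le n^2$. In the case of equality there is
a point $p$ whose orbit is a real hypersurface and whose isotropy group has
identity component $K=U_{n-1}$, acting by $(z,w)\mapsto(Uz,w)$ in holomorphic
coordinates centered at $p$.
\end{proposition}

\proof Since orbits are closed, none is open. Choose $p$ on an orbit of maximal
dimension, and let $K$ be the identity component of its isotropy group. Near $p$
the values of $\fg$ form an involutive distribution of constant rank less than
$2n$. By the Frobenius theorem, $\fg$ annihilates a real function $u$ near $p$
with $du(p)\ne0$. The group $K$ fixes $du(p)$ and, being unitary, fixes a
non-zero tangent vector. Hence $K\subset U_{n-1}$, and
$$
d(M)=\dim Gp+\dim K\le(2n-1)+(n-1)^2=n^2.
$$
Equality requires $\dim Gp=2n-1$ and $K=U_{n-1}$.\qed

Until the end of Section \ref{nonhom} we assume that $M$ is non-homogeneous with
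$d(M)=n^2$, and we fix such $p$ and $K$. By linearization, the fixed set of $K$
is a closed complex submanifold, equal to $\{z=0\}$ near $p$. Let $C$ be its
component through $p$. It is a hyperbolic Riemann surface.

\begin{proposition}\label{meets}\sl
Every orbit meets $C$, that is, $M=G\cdot C$.
\end{proposition}

\proof Take a complete invariant Riemannian metric and a point $q\notin Gp$.
After moving $q$ by an element of $G$, we may assume that $p$ is a point of the
closed set $Gp$ nearest to $q$. A minimizing geodesic from $p$ to $q$ is then
normal to $Gp$. The normal space is a real line, so the connected group $K$ acts
trivially on it. Therefore $K$ fixes the geodesic pointwise, and $q\in C$.\qed

\section{The Lie Algebra}\label{algebra}

Let $\fk$ be the Lie algebra of $K$. It consists of the fields $Az\,\partial_z$
with $A$ skew-Hermitian. The Hermitian product $\langle\cdot,\cdot\rangle$ on
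$\CC^{n-1}$ is linear in the first variable.

\begin{proposition}\label{normal}\sl
The coordinates in Proposition \ref{orbit} can be chosen so that $\fg$ is
spanned by $\fk$ and the fields
\begin{equation}\label{fields}
Z=i\partial_w,\qquad
P_a=a\,\partial_z+\langle z,a\rangle(\kappa z\,\partial_z+\lambda\partial_w),
\quad a\in\CC^{n-1},
\end{equation}
for some $\kappa\in\{-1,0,1\}$ and $\lambda\in\RR$. The center of $\fg$ is
$\RR Z$.
\end{proposition}

\proof The tangent space $T_p(Gp)$ is a $K$-invariant real hyperplane, so it is
the sum of $\CC^{n-1}\times\{0\}$ and a real line in $\{0\}\times\CC$.
Evaluation at $p$ identifies it with a $K$-invariant complement to $\fk$ in
$\fg$. Hence
$$
\fg=\fh\oplus\fp,\qquad \fh=\fk\oplus\RR Z,\qquad \fp=\{P_a:a\in\CC^{n-1}\}.
$$
Here $Z$ is $K$-invariant and $Z(p)$ is a non-zero vector in $\{0\}\times\CC$.
The field $P_a$ is $\RR$-linear in $a$, with $P_a(p)=(a,0)$ and $U_*P_a=P_{Ua}$
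for $U\in K$. The element $\sigma:=-\mathrm{id}\in U_{n-1}$ acts as $1$ on $\fh$
and as $-1$ on $\fp$. Thus $[\fh,\fp]\subset\fp$ and $[\fp,\fp]\subset\fh$. Also
$[Z,\fh]=0$.

We first make $Z$ central. The action of $\mathrm{ad}\,Z$ on $\fp$ commutes with
$U_{n-1}$, so $[Z,P_a]=P_{\mu a}$ for some $\mu\in\CC$. By adding to $Z$ a real
multiple of $iz\,\partial_z\in\fk$ we can make $\mu$ real. Then
$$
0=[Z,[P_a,P_b]]=2\mu[P_a,P_b].
$$
Suppose that $\mu\ne0$. Then $\fp$ is abelian, so the map
$a\mapsto\exp(P_a)p$ has the $\CC$-linear differential
$b\mapsto d_p(\exp P_a)(b,0)$. It is therefore a non-constant holomorphic map
$\CC^{n-1}\to M$, which is impossible. Hence $\mu=0$ and $Z$ is central.

Now assign new coordinates $(z,w)$ to the point reached from $(z,0)$ by the
local flow of $Z$ in complex time $-iw$. The action of $K$ and the values
$P_a(p)$ keep their form, and $Z=i\partial_w$. Since $[Z,P_a]=0$, we may regard
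$P_a$ as a $\CC^n$-valued function of $z$ alone. Write $P_a=P'_a+P''_a$, with
$P'_a$ linear and $P''_a$ antilinear in $a$. Both parts, like $P_a$, satisfy
\begin{equation}\label{equiv}
P_{Ua}(Uz)=UP_a(z),\qquad U\in U_{n-1},
\end{equation}
where $U$ acts trivially on the last component. Take $U=e^{it}\,\mathrm{id}$ and
compare Taylor coefficients. This shows that $P'_a=(a,0)$, that the first $n-1$
components of $P''_a$ are quadratic forms in $z$, and that its last component is
a linear form in $z$.

Next, let $|z|=1$, and let $U$ be the identity on $\CC z$ and multiplication by
$i$ on $z^\perp$. For $a\perp z$, equation (\ref{equiv}) reads
$UP''_a(z)=-iP''_a(z)$, so $P''_a(z)=0$. For $a=z$ it says that $U$ fixes
$P''_z(z)$, so $P''_z(z)=(\kappa z,\lambda)$ for some $\kappa,\lambda\in\CC$.
These numbers do not depend on $z$, by (\ref{equiv}) and the transitivity of
$U_{n-1}$ on the unit sphere. Hence
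$P''_a(z)=\langle z,a\rangle(\kappa z,\lambda)$ for $|z|=1$, and by homogeneity
for all $z$.

Finally, for $|a|=1$ we have
$$
[P_a,P_{ia}]=-2i\kappa\,(z+\langle z,a\rangle a)\,\partial_z
-2i\lambda\,\partial_w.
$$
This field lies in $\fh$, so $\kappa$ and $\lambda$ are real. A dilation of $z$
makes $\kappa\in\{-1,0,1\}$. A central element of $\fg$ commutes with
$iz\,\partial_z$ and so lies in $\fh$. As $\fk$ acts faithfully on $\fp$, it
lies in $\RR Z$.\qed

Multiplying $Z$ by a non-zero real number only rescales $w$ and $\lambda$, and
we shall use this freedom. By (\ref{fields}) and the identity theorem, the
following holds at every point of $C$:
\begin{equation}\label{along}
\text{the fields in $\fk$ vanish, and $P_{ia}=iP_a$ for all $a$.}
\end{equation}
The flow of $Z$ commutes with $K$ and therefore acts on $C$, non-trivially. The
next statement is classical.

\begin{proposition}\label{curve}\sl
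After rescaling $Z$, there is a global coordinate $w$ on $C$ in which, with
$0\le r<1$, one of the following holds:
$$
\begin{array}{lll}
\text{(a)}& C=\{r<e^{\Re w}<1\},& Z=i\partial_w;\\
\text{(b)}& C=\{r<|w|<1\},& Z=iw\partial_w;\\
\text{(c)}& C=\{|w|<1\},& Z=iw\partial_w.
\end{array}
$$
\end{proposition}

\proof Lift the flow to the universal cover $\Delta$ of $C$. A non-trivial
one-parameter subgroup of $\Aut(\Delta)$ is conformally conjugate to the
rotations of a disc, or to the vertical translations of a vertical strip or
half-plane. Deck transformations preserve the lifted vector field. In the first
case they fix its only zero and are trivial, which gives (c). In the second case
they form a discrete group of vertical translations. This gives (a) if the group
is trivial, and (b) otherwise.\qed

\section{The Non-Homogeneous Case}\label{nonhom}

Let $X$ be $B^{n-1}$, $\CC^{n-1}$ or $\CP^{n-1}$, according as $\kappa=-1$, $0$
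or $1$, with affine coordinate $z$. The $z$-components of the fields in $\fg$
are the infinitesimal holomorphic isometries of the standard metric on $X$. Thus
$\fg/\RR Z$ is, respectively, $\mathfrak{su}_{n-1,1}$,
$\mathfrak u_{n-1}\ltimes\CC^{n-1}$ or $\mathfrak{su}_n$, and $\tilde G$ acts
transitively on $X$. The isotropy group $H\subset\tilde G$ of $0\in X$ has Lie
algebra $\fh$. It is connected, because $X$ is simply connected.

The following proposition takes the place of the gluing of orbits.

\begin{proposition}\label{transfer}\sl
Let $\tilde G$ act by biholomorphisms on a complex manifold $Y$, and let
$\pi:Y\to X$ be an equivariant holomorphic map. Assume that (\ref{along}) holds
at every point of $\Sigma:=\pi^{-1}(0)$. Let $\iota:\Sigma\to C$ be a
holomorphic map commuting with the flow of $Z$.
\begin{itemize}
\item[(1)] The formula $\Phi(gs):=g\,\iota(s)$, for $g\in\tilde G$ and
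$s\in\Sigma$, defines an equivariant holomorphic map $\Phi:Y\to M$.
\item[(2)] Assume also that $\iota$ is locally biholomorphic, that
$\iota(\Sigma)$ contains no fixed point of $G$, and that $\Sigma$ is the whole
common zero set of $\fk$ in $Y$. Then $\Phi$ is locally biholomorphic and
$\Phi^{-1}(C)=\Sigma$.
\end{itemize}
\end{proposition}

\proof (1) As $X$ is homogeneous, $\pi$ is a submersion. Also
$Y=\tilde G\cdot\Sigma$, and $gs=g's'$ implies $g^{-1}g'\in H$. The group $H$ is
generated by the flows of $\fk$ and $Z$, so $\iota$ is $H$-equivariant. Hence
$\Phi$ is well defined, smooth and equivariant. For $s\in\Sigma$ we have
$$
T_s(Y)=T_s(\Sigma)\oplus\{P_a(s):a\in\CC^{n-1}\}.
$$
On the first summand $d_s\Phi$ equals $d_s\iota$, and on the second it sends
$P_a(s)$ to $P_a(\iota(s))$. Both maps are $\CC$-linear, the second by
(\ref{along}). By equivariance, $d\Phi$ is $\CC$-linear everywhere.

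(2) Let $c=\iota(s)$. The kernel of $a\mapsto P_a(c)$ is $K$-invariant, so it is
either zero or all of $\CC^{n-1}$. In the latter case $Z(c)\ne0$, since $G$ does
not fix $c$. As $Z$ is central, every $P_a$ then vanishes on the trajectory of
$Z$ through $c$, and hence on all of $C$. This is false at $p$, so
$a\mapsto P_a(c)$ is injective. Its image meets $T_c(C)$ trivially, because
$\sigma$ acts on these two spaces as $-1$ and $1$. Thus $d\Phi$ is bijective
along $\Sigma$, and by equivariance everywhere. Finally, if $\Phi(y)\in C$, then
$\fk$ vanishes at $\Phi(y)$, hence at $y$, and so $y\in\Sigma$.\qed

We now write down $Y$.
\medskip

{\bf Case 1.} $\kappa\le0$.
\medskip

Normalize $Z$ as in Proposition \ref{curve}. Put $\nu(w):=e^{\Re w}$ for type
(a), and $\nu(w):=|w|$ for types (b) and (c). Realize $\fg$ on $X\times\CC$ by
formulas (\ref{fields}), replacing $\partial_w$ by $w\partial_w$ for types (b)
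and (c); this replacement does not change the brackets. The fields are complete,
since their $z$-components are complete on $X$ and the equation for $w$ is
linear. Set
$$
\psi(z):=\begin{cases}
(1-|z|^2)^\theta\ \text{ with }\theta=-\lambda/2,&\text{if }\kappa=-1,\\
e^{\theta|z|^2}\ \text{ with }\theta=\lambda/2,&\text{if }\kappa=0.
\end{cases}
$$
Along the flow of $P_a$ the derivative of $|z|^2$ is
$2(1+\kappa|z|^2)\Re\langle z,a\rangle$. So $\psi$ and $\nu$ both have
logarithmic derivative $\lambda\Re\langle z,a\rangle$. They are also invariant
under $\fh$, and hence $\nu/\psi$ is invariant under $\tilde G$. Therefore
$\tilde G$ acts on
\begin{equation}\label{model}
Y:=\{(z,w)\in X\times\CC:\ r\psi(z)<\nu(w)<\psi(z)\},
\end{equation}
where the left inequality is omitted for type (c). With $\pi(z,w):=z$ we have
$\Sigma=\{0\}\times C$, and we set $\iota(0,w):=w$.

The group $G$ has no fixed point. Otherwise it would embed in $U_n$, and by
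dimension we would get $\fg\cong\mathfrak u_n$ and
$\fg/\RR Z\cong\mathfrak{su}_n$, contrary to $\kappa\le0$. So both parts of
Proposition \ref{transfer} apply. The map $\Phi$ is onto by Proposition
\ref{meets}. Suppose that $\Phi(y)=\Phi(y')$. By equivariance we may assume that
$y\in\Sigma$. Then $y'\in\Phi^{-1}(C)=\Sigma$, and so $y=y'$. Thus $M$ is
biholomorphic to $Y$.

It remains to normalize $r$ and $\theta$, for which we have three changes of
variables.
\begin{itemize}
\item If $r>0$, the map $w\mapsto\log r-w$ for type (a), or $w\mapsto r/w$ for
type (b), changes the sign of $\theta$. So we may assume $\theta\ge0$ whenever
$r>0$.
\item For type (a), the map $w\mapsto sw$ with $s>0$ replaces $(r,\theta)$ by
$(r^s,s\theta)$.
\item If $\kappa=0$, a dilation of $z$ multiplies $\theta$ by any given positive
number.
\end{itemize}
Note also that $Y$ cannot be $B^n$ or $B^{n-1}\times\Delta$, whose automorphism
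groups have dimensions $n^2+2n$ and $n^2+2$.

Let $\kappa=-1$. For types (a) and (c) we have $\theta\ne0$, since otherwise
$Y\cong B^{n-1}\times\Delta$. Type (a) then gives (vi), and type (b) gives (iv).
Type (c) gives (iii) if $\theta<0$. If $\theta>0$ it gives $E_{1/\theta}$, which
is in (ii) because $E_2=B^n$ is excluded.

Let $\kappa=0$. The domain $Y$ contains a set $\CC^{n-1}\times\{w\}$ if
$\theta=0$, or if the type is (c), or if $r=0$ and $\theta>0$. These cases are
not hyperbolic. In the other cases, type (b) gives (v), and type (a) with $r>0$
gives (vii). Type (a) with $r=0$ gives $\{\Re w<-|z|^2\}\cong B^n$, which is
excluded.
\medskip

{\bf Case 2.} $\kappa=1$.
\medskip

If $\lambda=0$, then $\tilde G$ acts on $Y:=\CP^{n-1}\times C$, with $\fk+\fp$
acting on the first factor and $Z$ on the second. Proposition \ref{transfer}(1)
then yields a non-constant holomorphic map $\CP^{n-1}\times\{p\}\to M$. Hence
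$\lambda\ne0$, and we rescale $Z$ so that $\lambda=-1$. In the local coordinates
$\zeta=(\zeta',\zeta_n):=e^w(z,1)$, the algebra $\fk$ acts in the standard way
on $\zeta'$, and
$$
Z=i\zeta\,\partial_\zeta,\qquad
P_a=\zeta_na\,\partial_{\zeta'}-\langle\zeta',a\rangle\partial_{\zeta_n}.
$$
Thus $\fg=\mathfrak u_n$, and $\tilde G=SU_n\times\RR$ acts linearly on $\CC^n$.

The field $Z$ is congruent modulo $\fk$ to
$\mathrm{diag}(-i,0,\dots,0,i)\in\mathfrak{su}_n$. Its flow on $C$ is therefore
$2\pi$-periodic. So $C$ is of type (b) or (c), and in the coordinate of
Proposition \ref{curve} we have $Z=ikw\partial_w$ for an integer $k\ne0$. Put
$m:=|k|$, take $r=0$ for type (c), and set
$$
Y:=\{\zeta\in\CC^n\setminus\{0\}:\ r<|\zeta|^k<1\},\qquad
\pi(\zeta):=[\zeta],\qquad \iota(0,\zeta_n):=\zeta_n^k.
$$
Since $Z$ has no zeros on $\iota(\Sigma)=C\setminus\{0\}$, both parts of
Proposition \ref{transfer} apply. The fibers of $\iota$ are the $\ZZ_m$-orbits
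in $\Sigma$. As in Case 1, it follows that $\Phi$ induces a biholomorphism of
$Y/\ZZ_m$ onto $G\cdot(C\setminus\{0\})$. In particular $Y$ is hyperbolic, so it
is not the exterior of a ball, and is thus a dilate of one of the shells in (i).
For type (b) the map $\Phi$ is onto, and we obtain (i).

Suppose that the type is (c), so that $Y=B^n\setminus\{0\}$, and let $c$ be the
center of the disc $C$. Apply Proposition \ref{transfer}(1) to the identity map
of $X$, with $0$ sent to $c$. We get a holomorphic map of $\CP^{n-1}$ onto $Gc$,
so $G$ fixes $c$. Then $G$ is compact, and $\Phi(\zeta)\to c$ as $\zeta\to0$.
Hence $\Phi$ extends to a holomorphic map of $B^n$ onto $M$. Its Jacobian cannot
have an isolated zero, because $n\ge2$. So $\Phi$ is injective near $0$, which
forces $m=1$. Then $M\cong B^n$, a contradiction.
\medskip

We have shown that a non-homogeneous $M$ is one of (i)--(vii).

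\section{The Homogeneous Case}\label{hom}

We recall what is needed about Siegel domains; these facts are also collected in
Section 2 of \cite{I3}. By \cite{VGP} and \cite{N}, a homogeneous hyperbolic
manifold is biholomorphic to an affinely homogeneous Siegel domain
$$
D=\{(z,w)\in\CC^m\times\CC^k:\ \Im w-F(z,z)\in V\},\qquad m+k=n,\quad k\ge1.
$$
Here $V\subset\RR^k$ is an open convex cone containing no line, and $F$ is a
$\CC^k$-valued Hermitian form with $F(z,z)\in\overline V\setminus\{0\}$ for
$z\ne0$. Affine homogeneity means that the identity component of the group
$$
L:=\{(A,B)\in GL_m(\CC)\times GL_k(\RR):\ BV=V,\ F(Az,Az)\equiv BF(z,z)\}
$$
acts transitively on $V$. By Theorems 4 and 5 of \cite{KMO}, the Lie algebra of
$\Aut(D)$ is a sum of five graded pieces. Three of them have dimensions $k$,
$2m$ and $\dim L$, and the other two have dimensions at most $2m$ and $k$.

\begin{proposition}\sl
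If $n\ge2$ and $d(D)=n^2$, then $D$ is biholomorphic to $\Delta^3$ or
$B^2\times B^2$.
\end{proposition}

\proof The stabilizer in $L$ of a vector $e\in V$ fixes $(0,ie)\in D$, so it
preserves an inner product and embeds in $U_m\times O_{k-1}$. Hence
$$
(m+k)^2=d(D)\le 2k+4m+\dim L\le 3k+4m+m^2+\tfrac12(k-1)(k-2).
$$
This simplifies to $4m(k-2)+k^2-3k-2\le0$. Thus either $k\le2$, or $k=3$ and
$m=0$. The value $k=1$ gives $B^n$ and is excluded.

Let $k=3$ and $m=0$. Up to linear equivalence, the only homogeneous cones in
$\RR^3$ that contain no line are the octant and the Lorentz cone \cite{KT}. The
tube over the Lorentz cone is the symmetric domain with group $SO_{3,2}$, of
dimension $10$. So $V$ is the octant and $D\cong\Delta^3$.

Let $k=2$. We may take $V$ to be the positive quadrant. Then $F=(F_1,F_2)$ with
$F_1,F_2\ge0$ and $F_1+F_2>0$, so we can diagonalize $F_1$ and $F_2$
simultaneously. The identity component of $L$ acts on $V$ transitively by
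diagonal matrices, so it contains a pair $(A,\mathrm{diag}(2,1))$. The
homogeneous polynomial $Q(s,t):=\det(sF_1+tF_2)$ therefore satisfies
$Q(2s,t)=|\det A|^2Q(s,t)$, and must be a monomial. This means that each
$|z_j|^2$ occurs in exactly one of $F_1$, $F_2$. Hence $D\cong B^a\times B^b$
with $a+b=n$, and
$$
d(D)=a^2+2a+b^2+2b=n^2+2(a+b-ab).
$$
This equals $n^2$ only for $a=b=2$.\qed

\section{Non-Equivalence of the Listed Manifolds}\label{noneq}

The domains (viii) and (ix) are homogeneous, have different dimensions, and
satisfy $d(M)=n^2$. The following two propositions therefore complete the proof
of Theorem \ref{main}.

\begin{proposition}\label{exact}\sl
Each manifold $M$ in (i)--(vii) is hyperbolic and non-homogeneous, and
$d(M)=n^2$.
\end{proposition}

\proof The manifolds in (i), (v) and (vii) are covered by domains biholomorphic
to bounded ones, so they are hyperbolic. For the others we use Eastwood's
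criterion \cite{E}: a manifold is hyperbolic if it maps holomorphically to a
hyperbolic manifold that is covered by open sets with hyperbolic preimages. It
applies to the projection onto $B^{n-1}$.

Section \ref{nonhom} exhibits an $n^2$-dimensional space of complete holomorphic
vector fields on $M$. By Proposition \ref{orbit}, it remains to show that $M$ is
not homogeneous.

Siegel domains are convex, so a homogeneous hyperbolic manifold is simply
connected and Stein. The manifolds (iv), (v), and (i) with $m>1$ are not simply
connected. The domains $S_r$, ${\cal E}_\theta$, ${\mathfrak S}$,
$\Omega_{0,-1}$, and $\Omega_{r,1}$ with $r>0$ are not pseudoconvex. For $S_r$
this is Hartogs' theorem, and the others have strictly pseudoconcave boundary
points. This leaves $E_\alpha$ and $\Omega_{0,1}$. Both have the form
$$
M=\{(z,w):\ w\in C,\ |z|^2<\rho(w)\},
$$
with $C=\Delta$, $\rho=1-|w|^\alpha$ in the first case, and $C=\{\Re w<0\}$,
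$\rho=1-e^{\Re w}$ in the second.

Suppose that such an $M$ is homogeneous. Averaging over $U_{n-1}$ shows that the
$U_{n-1}$-invariant fields in $\fg$ span the tangent space to $\{0\}\times C$ at
each of its points. So the automorphisms that commute with $U_{n-1}$ act
transitively on this curve. By power series expansion in $z$, each of them has
the form
$$
(z,w)\mapsto(a(w)z,f(w)),\qquad f\in\Aut(C),
$$
with $a$ holomorphic and nowhere zero. It maps the slice over $w$ onto the slice
over $f(w)$, so $\rho\circ f=|a|^2\rho$. Thus $f$ preserves
$\partial\bar\partial\log\rho$ wherever this form is defined. By transitivity,
the ratio of this form to the Poincar\'e form of $C$ is constant. But up to a
non-zero constant factor the ratio is, in the two cases,
$$
\frac{\sinh^2x}{\sinh^2(\alpha x/2)}\quad(x=\log|w|),\qquad\qquad
\frac{x^2}{\sinh^2(x/2)}\quad(x=\Re w).
$$
Since $\alpha\ne2$, neither function is constant.\qed

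\begin{proposition}\sl
No two of the manifolds in (i)--(vii) are biholomorphic.
\end{proposition}

\proof Write the domains (ii)--(vii) in the form (\ref{model}). Thus
$\theta=1/\alpha$ for $E_\alpha$, $r=0$ for type (c), and $r=1/e$, $\theta=1$
for ${\mathfrak S}$. By Proposition \ref{exact}, the algebra $\fg$ of each
listed manifold is exactly the one written in Section \ref{nonhom}. On the
connected set $\{Z\ne0\}$ put $t:=\log|\zeta|$ in case (i), and
$t:=\log(\nu/\psi)$ otherwise. The function $t$ is $G$-invariant, has derivative
$1$ along $-iZ$, and has range $(\log r,0)$. Moreover, $\fg$ and $-iZ$ span the
real tangent spaces of this set.

Let $\phi:M_1\to M_2$ be a biholomorphism between two listed manifolds. It maps
the center of $\fg_1$ onto that of $\fg_2$, so $\phi_*Z_1=sZ_2$ for some real
$s\ne0$. The function $t_2\circ\phi-st_1$ is annihilated by $\fg_1$ and by
$-iZ_1$, and so it is constant. Comparing ranges, we find that
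\begin{equation}\label{ranges}
r_2=r_1^{|s|},\qquad\text{and $s>0$ if $r_1=0$.}
\end{equation}

The manifolds (i) are the only ones with compact orbits. Among them, $m$ is the
order of the fundamental group, and the flow of $Z$ has least period $2\pi/m$.
So $m_1=m_2$, then $|s|=1$, and $r_1=r_2$ by (\ref{ranges}).

Now let $M_1$ and $M_2$ be among (ii)--(vii). They have the same type (a), (b)
or (c), since the type records whether $Z$ has a periodic flow and whether it
has zeros. For types (b) and (c), comparison of periods gives $|s|=1$. The
$z$-component of $\phi$ is annihilated by $Z_1$, so it does not depend on $w$,
and the same holds for $\phi^{-1}$. Hence $\phi$ induces a biholomorphism
$X_1\to X_2$, and $X_1=X_2$.

If $X_1=\CC^{n-1}$, then ${\mathfrak S}$ is the only domain of type (a). For
type (b) we have $r_1=r_2$, and in (v) the number $r$ determines $\theta$.

If $X_1=B^{n-1}$, then
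$\partial\bar\partial t=-\theta\,\partial\bar\partial\log(1-|z|^2)$. The form
$\partial\bar\partial\log(1-|z|^2)$ is invariant under $\Aut(B^{n-1})$, so
$\theta_2=s\theta_1$. For type (a) we have $|\theta_1|=|\theta_2|=1$, and
therefore $|s|=1$ for all three types. By (\ref{ranges}), $r_1=r_2$. Finally
$\theta_1=\theta_2$, because $s=1$ when $r_1=0$, and $\theta_1,\theta_2\ge0$
when $r_1>0$.\qed

\end{document}
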